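# Location and Stability of the Spike in Boundary-Layer-Spike Solutions of the Shadow Gierer–Meinhardt System

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the activator satisfies $\varepsilon\partial_\nu u+\kappa u=A>0$, the singularly perturbed shadow Gierer–Meinhardt system has equilibria made of a boundary layer and one spike. Gomez and Wei formally constructed two branches of these "boundary-layer-spike" (BLS) solutions. They predicted that one branch is stable, with its spike at the point farthest from the boundary when $\kappa$ is large. We prove that such a spike is unstable whenever $A$ is not exponentially small and stays a fixed fraction below the existence threshold. For every $\kappa>1$ we rigorously construct two different branches, whose spike lies at a distance of order $\varepsilon|\log\varepsilon|$ from the boundary, near a nondegenerate critical point of the mean curvature. We show that they meet in a single fold, and away from the fold we count their unstable eigenvalues, including those that vanish as $\varepsilon\to0$. Stable solutions occur only at maxima of the mean curvature. The construction and the count also hold for spikes attached to the boundary, unconditionally for small $\kappa\ge0$ and otherwise under a nondegeneracy hypothesis.

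## 1. Introduction

Reaction-diffusion systems that couple a slowly diffusing activator to a rapidly diffusing inhibitor are among the simplest models of biological pattern formation. In the Gierer–Meinhardt (GM) system [4], a small activator diffusivity produces spikes. Their stability is decided on two scales. Eigenvalues of order one describe changes of amplitude and are governed by a nonlocal eigenvalue problem (NLEP), while small eigenvalues describe the motion of the spike.

The small eigenvalues are sensitive to the boundary conditions. In the shadow limit with no-flux conditions, an interior spike is unstable to translations [8, 14], and stable spikes sit on the boundary at maxima of the mean curvature [12]. For homogeneous Robin conditions, Berestycki and Wei [2] found a threshold $\kappa_\star>1$ above which the least-energy spike moves to the interior. Maini, Wei and Winter [11] proved stability of the interior spike for $\kappa>1$. A non-zero activator flux, studied in [5, 6], creates a boundary layer.

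We consider the shadow system
$$
\partial_tu=\varepsilon^2\Delta u-u+\frac{u^2}{\xi}\ \text{ in }\Omega,\qquad
\tau\xi_t=-\xi+\frac1{|\Omega|}\int_\Omega u^2,\qquad
\varepsilon\partial_\nu u+\kappa u=A\ \text{ on }\partial\Omega. \tag{1.1}
$$
Here $\Omega\subset\mathbb R^N$ is a smooth bounded domain, $2\le N\le5$, $\kappa,\tau\ge0$ and $A>0$.

Using matched asymptotics, Gomez and Wei [7] found two branches $\mathrm{BLS}_\pm$ below a threshold of order $\varepsilon^{-(N+1)/2}$. They concluded from the NLEP that $\mathrm{BLS}_-$ is stable for small $\tau$. For $\kappa>\kappa_\star$ they placed the spike at a maximum of $\operatorname{dist}(\cdot,\partial\Omega)$, as in the case $A=0$. The small eigenvalues were not examined.

These eigenvalues change the conclusion. At distance $\varepsilon d$ from the boundary, the Robin condition with $\kappa>1$ repels a spike with strength roughly $e^{-2d}$, while a layer of amplitude $a$ attracts it with strength $ae^{-d}$. The attraction dominates beyond $d\approx\log(1/a)$.

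To state the results, let $w$ be one of two cores solving $\Delta w-w+w^2=0$, and put $L_0=\Delta-1+2w$.

**Case I.** $w=W$ is the positive radial decaying solution on $\mathbb R^N$. It is unique, $L_0$ has exactly one positive eigenvalue, which is simple, and $\ker L_0=\operatorname{span}\{\partial_jW\}$ [10, 15]. We set $n=N$ and $\Gamma=1$.

**Case II.** $w=W_\kappa$ is a *regular core* on $\mathbb R^N_+=\{(y',y_N):y_N>0\}$, and $n=N-1$. This means that:

- $w$ is a positive $H^1$ solution, radial in $y'$, with $\partial_\nu w+\kappa w=0$;
- under this boundary condition, $L_0$ has exactly one positive eigenvalue, which is simple, and its kernel is $\operatorname{span}\{\partial_jw:j<N\}$;
- $\Gamma:=\int (y'\cdot\nabla'w)\,\partial_Nw\ne0$.

Regular cores with $\Gamma>0$ exist for all small $\kappa\ge0$ (Appendix A).

Let $H$ be the mean curvature of $\partial\Omega$, positive for a ball, and define
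$$
C_w=\int w^2,\qquad A_*=\frac{(1+\kappa)|\Omega|}{\sqrt{2|\partial\Omega|C_w}}\;\varepsilon^{-\frac{N+1}2}.
$$
Appendix B defines a continuous function $\tau_H$ on $(\frac12,1]$, which is the Hopf threshold of the limiting NLEP.

**Principal Result 1.** *Assume Case I with $\kappa>1$, or Case II. Let $\sigma_0$ be a nondegenerate critical point of $H$, let $k$ be the number of positive eigenvalues of $\Gamma\nabla^2H(\sigma_0)$, and fix $0<\theta<\frac14$. There is $c>0$ such that the following holds for all small $\varepsilon$.*

*(a) System (1.1) has a smooth curve of positive equilibria along which $A$ has exactly one critical point, a nondegenerate maximum $A^\varepsilon_{\rm crit}=A_*(1+O(\varepsilon^c))$. The branches $\mathrm{BLS}_-$ and $\mathrm{BLS}_+$ that meet there extend down to $A=\varepsilon^{1/\theta}$ and $A=\varepsilon^{-1-\theta}$ respectively. On them*
$$
\xi=\frac{\chi_\pm|\Omega|}{C_w\varepsilon^N}\bigl(1+O(\varepsilon^c)\bigr),\qquad
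\chi_\pm=\frac12\Bigl(1\mp\sqrt{1-(A/A^\varepsilon_{\rm crit})^2}\Bigr). \tag{1.2}
$$
*There are points $x_\varepsilon\to\sigma_0$ such that, with $\rho=\operatorname{dist}(x,\partial\Omega)/\varepsilon$ and $y=(x-x_\varepsilon)/\varepsilon$,*
$$
u=\frac{A}{1+\kappa}\Bigl(e^{-\rho}+O(\varepsilon^ce^{-\rho/2})\Bigr)+\xi\Bigl(w(y)+O(\varepsilon^ce^{-|y|/2})\Bigr). \tag{1.3}
$$
*In Case II, $x_\varepsilon\in\partial\Omega$ and $w$ is read in flattened coordinates. In Case I, $d=\operatorname{dist}(x_\varepsilon,\partial\Omega)/\varepsilon$ satisfies*
$$
(\kappa-1)e^{d}W(2d)=\frac A\xi\,(1+o(1)),\qquad\text{so that}\qquad d\sim\log(\xi/A). \tag{1.4}
$$

*(b) Let $A\le(1-\theta)A^\varepsilon_{\rm crit}$ and $0\le\tau\le1/\theta$. In each of the following cases the linearization has no eigenvalue on the imaginary axis, and the number of eigenvalues with positive real part, counted with multiplicity, is*
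$$
\begin{cases}
k+1&\text{on }\mathrm{BLS}_+,\\
k&\text{on }\mathrm{BLS}_-\text{ if }\tau\le\tau_H(\chi_-)-\theta,\\
k+2&\text{on }\mathrm{BLS}_-\text{ if }\tau\ge\tau_H(\chi_-)+\theta.
\end{cases}
$$

**Principal Result 2.** *Fix $\kappa,\tau\ge0$ and $0<\theta<\frac14$, and take $w=W$. Consider any sequence of equilibria with $\varepsilon\to0$, $0<A\le(1-\theta)A_*$, and*
$$
\Bigl\|\frac u\xi-W\Bigl(\frac{\cdot-x_\varepsilon}\varepsilon\Bigr)\Bigr\|_{L^\infty(\Omega)}\to0,\qquad
\frac{\operatorname{dist}(x_\varepsilon,\partial\Omega)}{\varepsilon}\to\infty. \tag{1.5}
$$
*Then the following holds for small $\varepsilon$.*

*(a) If $\operatorname{dist}(x_\varepsilon,\partial\Omega)\ge(1+\theta)\varepsilon\log(\xi/A)$, there is an eigenvalue with positive real part. This applies in particular if $x_\varepsilon$ stays in a compact subset of $\Omega$ and $A\ge e^{-o(1/\varepsilon)}$.*

*(b) Suppose that $\kappa>1$, that $A\ge\varepsilon^{1/\theta}$, and that all critical points of $H$ are nondegenerate. If the equilibrium has no eigenvalue with positive real part, it is the Case I $\mathrm{BLS}_-$ solution at a local maximum of $H$.*

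The threshold $\tau_H$ is positive in Case I for $N\le4$, and in Case II for small $\kappa$ and $N\le3$. In these cases $\mathrm{BLS}_-$ is stable for small $\tau$ at every nondegenerate local maximum of $H$. For fixed $A$ and $\kappa>1$, its spike lies at distance $\sim N\varepsilon|\log\varepsilon|$ from the boundary. For $N=5$ in Case I, $\tau_H$ is negative near $\chi=\frac12$, so part of $\mathrm{BLS}_-$ is unstable for every $\tau$.

The expressions for $A_*$ and $\chi_\pm$, and the limiting NLEP, were obtained formally in [7], and Principal Result 1 proves them. Principal Result 2 corrects the stability statement of [7] for $\kappa>\kappa_\star$. The growth rate there is exponentially small, so there is no conflict with the NLEP calculation or the finite-time simulations of that paper.

The reduction we use is standard [1, 15], and the integral $\Gamma$ comes from the energy expansion in [2]. A related effect, in which a spike approaches the most curved part of a Dirichlet boundary, was found for a different elliptic system by D'Aprile and Wei [3].

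Section 2 treats the boundary layer, Section 3 constructs the equilibria, and Section 4 determines their stability. The appendices concern the half-space core and the NLEP.

## 2. The Boundary Layer

Put $u(x)=\xi v(x/\varepsilon)$ and $\Omega_\varepsilon=\Omega/\varepsilon$. Equilibria of (1.1) correspond to solutions of
$$
\Delta v-v+v^2=0\ \text{ in }\Omega_\varepsilon,\qquad Bv:=\partial_\nu v+\kappa v=a\ \text{ on }\partial\Omega_\varepsilon, \tag{2.1}
$$
through the relations
$$
M=\int_{\Omega_\varepsilon}v^2,\qquad \xi=\frac{|\Omega|}{\varepsilon^NM},\qquad A=a\xi. \tag{2.2}
$$
We use $a=e^{-b}$ as the parameter and recover $A$ at the end.

Below, $D$ is either $\Omega_\varepsilon$ or a model domain $D_f=\{y_N>f(y')\}$ with $\|f\|_{C^3(\mathbb R^{N-1})}$ small, and $\rho=\operatorname{dist}(\cdot,\partial D)$. All constants are uniform in $D$. The exponent $\beta\in(0,1)$ is arbitrary, and both the constants and the required smallness of $a$ may depend on it.

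**Lemma 2.1.** *Let $\|V\|_\infty\le(1-\beta^2)/2$. If $z\in W^{1,\infty}(D)$ solves $-\Delta z+(1-V)z=g_1$ and $Bz=g_2$, then*
$$
|z(x)|\le C\sup_{y\in D}e^{-\beta|x-y|}|g_1(y)|+C\sup_{y\in\partial D}e^{-\beta|x-y|}|g_2(y)|.
$$

*Proof.* Let $\varphi(y)=e^{-\beta'|x-y|}$ with $\beta'^2=\beta^2+(1-\beta^2)/4$. Testing with $\varphi^2z$ and using $\kappa\ge0$ gives
$$
\int|\nabla(\varphi z)|^2+\tfrac14(1-\beta^2)\int(\varphi z)^2\le\int\varphi^2zg_1+\int_{\partial D}\varphi^2zg_2 .
$$
Since $\beta'>\beta$, the trace inequality bounds $\|\varphi z\|_{H^1}$ by the stated right-hand side. The local boundedness estimate near $x$ completes the proof. ∎

By Lemma 2.1 and Schauder theory, $(-\Delta+1,B)$ is uniformly invertible on $C^{2,1/2}(\overline D)$. Let $h$ solve $\Delta h=h$ with $Bh=1$. For small $a$, the implicit function theorem gives a unique small solution $U$ of (2.1) in $D$, which is the boundary layer. It depends smoothly on $a$ and, after flattening by $y_N\mapsto y_N-f(y')$, on $f$, with uniformly bounded derivatives. Lemma 2.1 yields, for every $j\ge0$,
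$$
|h|\le Ce^{-\beta\rho},\qquad|\partial_b^jU|\le C_j\,ae^{-\beta\rho},\qquad|U-ah|\le Ca^2e^{-\beta\rho}. \tag{2.3}
$$

In a collar of $\partial\Omega_\varepsilon$ of width $c/\varepsilon$ we have $(\Delta-1)e^{-\rho}=O(\varepsilon e^{-\rho})$ and $Be^{-\rho}=1+\kappa$. Cutting off and applying Lemma 2.1 gives
$$
U=\frac a{1+\kappa}\Bigl(e^{-\rho}+O\bigl((\varepsilon+a)e^{-\beta\rho}\bigr)\Bigr),\qquad
\int_{\Omega_\varepsilon}U^2=\frac{a^2|\partial\Omega|\,(1+O(\varepsilon+a))}{2(1+\kappa)^2\varepsilon^{N-1}}. \tag{2.4}
$$

Let $K$ be the fundamental solution of $-\Delta+1$, so that $K(r)\asymp r^{-(N-1)/2}e^{-r}$ for $r\ge1$. Every solution $v$ of (2.1), including $U$, satisfies
$$
v\ge ah\ge c\,aK(\rho+1)>0. \tag{2.5}
$$
The first inequality is the maximum principle. For the second, compare $h$ with $K(\cdot-y^*)$, where $y^*$ is the centre of the exterior unit ball touching $\partial\Omega_\varepsilon$ at the nearest boundary point.

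We will repeatedly use the interpolation inequality on balls of fixed radius,
$$
\|g\|_{C^j}\le C_{j,m}\|g\|_{C^0}^{1-j/m}\|g\|_{C^m}^{j/m}. \tag{2.6}
$$
Thus, if $g=O(\delta)$ and its derivatives of every order are uniformly bounded, those derivatives are $O(\delta^{1-\eta})$ for every $\eta>0$. The same holds for derivatives in $f$, by restriction to finite-dimensional subspaces. We write $X=\tilde O(Y)$ if $|X|\le C_\eta\varepsilon^{-\eta}Y$ for every $\eta>0$.

## 3. Construction of Boundary-Layer Solutions with a Spike

### 3.1. Reduction to finite dimensions

Let $\langle\cdot,\cdot\rangle$ be the $L^2(D)$ product, let $\|\phi\|^2=\int_D(|\nabla\phi|^2+\phi^2)+\kappa\int_{\partial D}\phi^2$, and let $\|\cdot\|_*$ be the dual norm. The function $v=U+s$ solves (2.1) exactly when $s$ is a critical point of
$$
I(s)=\tfrac12\|s\|^2-\int_DUs^2-\tfrac13\int_Ds^3 .
$$

Fix a smooth cutoff $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\ell=|\log\varepsilon|^2$. For $\sigma\in\partial\Omega$, take orthonormal coordinates centred at $\sigma/\varepsilon$, locally smooth in $\sigma$, in which $\Omega_\varepsilon$ is locally $\{y_N>\varepsilon^{-1}g_\sigma(\varepsilon y')\}$. Here $g_\sigma(0)=0$, $\nabla g_\sigma(0)=0$ and $\Delta g_\sigma(0)=(N-1)H(\sigma)$. Define
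$$
f_\sigma(y')=\zeta\bigl(|y'|/(5\ell)\bigr)\,\varepsilon^{-1}g_\sigma(\varepsilon y').
$$

The approximate spike $w_P$ and its translation modes $Z_1,\dots,Z_n$ are defined as follows.

**Case I** (any $\kappa\ge0$). Set $w_P=W(\cdot-P)$ and $Z_j=\partial_jw_P$. In $\Omega_\varepsilon$ we write $d=\rho(P)$. In $D_f$ we take $P=de_N$, so that $\rho(P)=d+O(1)$.

**Case II.** In $D_f$ put $P=0$, and let $w_P$ and $Z_j$ be $\zeta(|\cdot|/\ell)w$ and $\zeta(|\cdot|/\ell)\partial_jw$ evaluated at $(y',y_N-f(y'))$. In $\Omega_\varepsilon$ use the same functions with $f=f_\sigma$ and $P=\sigma/\varepsilon$.

Let $X=\{\phi\in H^1(D):\langle\phi,Z_j\rangle=0\text{ for all }j\}$.

**Lemma 3.1.** *Let $a$, $\varepsilon$ and $f$ be small and, in Case I, let $d\ge d_0$ with $d_0$ large. In a fixed small $H^1$ ball about $w_P$ there is a unique $s=s(P,a)$ such that, for some numbers $\alpha_j$,*
$$
s-w_P\in X,\qquad I'(s)=\sum_j\alpha_jZ_j. \tag{3.1}
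$$
*It has the following properties.*

*(i) Every $\tilde s$ in that ball satisfies*
$$
\|\tilde s-s\|\le C\bigl\|I'(\tilde s)|_X\bigr\|_*+C\sum_j|\langle\tilde s-w_P,Z_j\rangle|. \tag{3.2}
$$

*(ii) Both $s$ and $E:=I(s)$ are smooth in $P$, $a$ and $f$, with uniformly bounded derivatives of each order. Moreover $|s|+|\nabla s|\le Ce^{-3|y-P|/4}$ and $\|s-w_P\|_\infty\le C\|s-w_P\|^{2/(N+2)}$.*

*(iii) For $D=\Omega_\varepsilon$, the function $U+s$ solves (2.1) if and only if $\nabla_PE=0$. In that case $I''(s)$ has the same nullity as $\nabla_P^2E$, and its index is one greater.*

*Proof.* We have $I''(w_P)[\phi,\phi]=\|\phi\|^2-2\int(U+w_P)\phi^2$, and the term containing $U$ is $O(a)\|\phi\|^2$. The function $w_P$ decays uniformly. Local compactness and the min-max principle therefore show that the eigenvalues of the form $2\int w_P\phi^2$ on $(X,\|\cdot\|)$ converge to those of the core problem.

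In the core problem $X$ is a complement of $\ker L_0$, so one of these eigenvalues exceeds $1$ and the others are less than $1$. Hence $I''(w_P)$ is uniformly nondegenerate on $X$, with index one. The inverse function theorem applies, with uniform constants, to the map
$$
\tilde s\mapsto\bigl(I'(\tilde s)|_X,\ \langle\tilde s-w_P,Z_j\rangle\bigr),
$$
whose value at $w_P$ is small. This gives existence, uniqueness and (i).

After flattening, (3.1) is polynomial in $(s,\alpha)$, and its coefficients have bounded derivatives in the parameters. This gives the smooth dependence. Since $N\le5$, the equation is subcritical, so $s$ is bounded in $C^1$. The $L^\infty$ estimate follows by interpolation. The decay follows from Lemma 2.1 with $V=2U+s-w_P$ and $g_1=w_Ps+\sum\alpha_jZ_j$, together with local gradient estimates.

For (iii), note that $\partial_{P_i}E=\sum_j\alpha_j\langle Z_j,\partial_{P_i}s\rangle$. The matrix
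$$
\langle Z_j,\partial_{P_i}s\rangle=\langle Z_j,\partial_{P_i}w_P\rangle-\langle\partial_{P_i}Z_j,s-w_P\rangle
$$
is close to $-\langle Z_i,Z_j\rangle$ and is therefore invertible. So $\nabla_PE=0$ if and only if $\alpha=0$, and $H^1=X\oplus\operatorname{span}\{\partial_{P_i}s\}$. When $\alpha=0$, differentiating (3.1) shows that this splitting is $I''(s)$-orthogonal, and that $I''(s)[\partial_{P_i}s,\partial_{P_j}s]=\partial_{P_i}\partial_{P_j}E$. ∎

For $D=\Omega_\varepsilon$, put $\delta=e^{-\beta d}$ in Case I and $\delta=a+\varepsilon^{1/2}$ in Case II. We use (2.3) and (3.2), together with $\rho(y)\ge d-|y-P|$ in Case I and $\|f_\sigma\|_{C^3}\le C\varepsilon\ell^2$ in Case II. They give
$$
\begin{gathered}
\|I'(w_P)\|_*+\|s-w_P\|+\|I''(s)Z_j\|_*\le C\delta,\\
\bigl\|U(w_P+|Z_j|)\bigr\|_{L^1\cap L^2}+|\langle w_P,Z_j\rangle|+|\langle w_P^2,Z_j\rangle|\le C\delta.
\end{gathered} \tag{3.3}
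$$

### 3.2. Leading order behaviour of the reduced energy

Let $J(r)\le e^r$ be the regular radial solution of $\Delta J=J$ with $J(0)=1$. A solution of $\Delta z=z$ in a ball about $P$ has mean $J(r)z(P)$ over the sphere of radius $r$. The identity $W=K*W^2$ reads
$$
W(r)=K(r)\int_{|y|<r}W^2J+J(r)\int_{|y|>r}W^2K .
$$
Hence $W-\gamma K$ and its derivative are $O(e^{-2r})$ at infinity, where $\gamma=\int W^2J$.

Let $\Psi$ solve $\Delta\Psi=\Psi$ with $B\Psi=BK(\cdot-P)$. Put $R(P)=\Psi(P)$ and $I_\infty=\frac16\int W^3$.

**Lemma 3.2.** *In Case I,*
$$
E=I_\infty+\tfrac12\gamma^2R(P)-\gamma a\,h(P)+O\bigl(e^{-\beta d}(e^{-\beta d}+a)^2\bigr). \tag{3.4}
$$

*Proof.* Let $\psi$ solve $\Delta\psi=\psi$ with $B\psi=Bw_P$. Then $\|\psi\|\le Ce^{-\beta d}$, and Lemma 2.1 gives
$$
|\psi|\le Ce^{-d-\beta\rho},\qquad\|w_P\psi\|_{L^1\cap L^2}\le Ce^{-2\beta d},\qquad\psi(P)=\gamma R(P)+O(e^{-3\beta d}).
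$$
The function $\tilde s=w_P-\psi$ satisfies $-\Delta\tilde s+\tilde s=w_P^2$ and $B\tilde s=0$. Therefore $I'(\tilde s)=2w_P\psi-\psi^2-2U\tilde s$.

Both $\|I'(\tilde s)\|_*$ and $\langle\psi,Z_j\rangle$ are $O(e^{-\beta d}(e^{-\beta d}+a))$. By (3.2) and Taylor's formula, $E-I(\tilde s)$ is bounded by a constant times the square of this quantity. Next,
$$
I(\tilde s)=\int_D\Bigl(\tfrac16w_P^3+\tfrac12w_P^2\psi-Uw_P^2\Bigr)+\int_D\Bigl(\tfrac13\psi^3-w_P\psi^2+2Uw_P\psi-U\psi^2\Bigr).
$$
The second integral is $O(e^{-3\beta d}+ae^{-2\beta d})$, and $\frac16\int_Dw_P^3=I_\infty+O(e^{-3\beta d})$. Finally, the mean value property on $\{|y-P|<\rho(P)\}$ and (2.3) give
$$
\int w_P^2\psi=\gamma\psi(P)+O(e^{-3\beta d}),\qquad\int Uw_P^2=\gamma ah(P)+O(ae^{-2\beta d}+a^2e^{-\beta d}).\qquad∎
$$

We now evaluate $R$ and $h$ near the flat domain, for $\kappa>1$. When $f=0$ we have $h=e^{-y_N}/(1+\kappa)$. Taking the Fourier transform in $y'$, with dual variable $p$ and $m=\sqrt{1+|p|^2}$, gives
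$$
R(de_N)=R_0(d):=\int\frac{\kappa-m}{\kappa+m}\,\frac{e^{-2md}}{2m}\,\frac{dp}{(2\pi)^{N-1}} .
$$
Without the first factor this integral equals $K(2d)$. Laplace's method therefore yields
$$
R_0^{(j)}(d)\sim(-2)^j\,\frac{\kappa-1}{\kappa+1}\,K(2d)\qquad(d\to\infty). \tag{3.5}
$$
The Green function $G=K(\cdot-P)-\Psi$ has boundary trace with transform $\hat G=e^{-md}/(\kappa+m)$.

Let a dot denote the derivative at $f=0$ in a compactly supported direction $f$. If $Bz$ equals a fixed constant on $\partial D_f$, linearizing this condition gives
$$
B\dot z=-\nabla f\cdot\nabla'z+f(\partial_N^2z-\kappa\partial_Nz),\qquad\dot z(P)=\int_{y_N=0}G\,B\dot z .
$$
Taking $z=h$ and $z=G$, and using $\dot R=-\dot G(P)$, we find
$$
\dot h(P)=\int_{y_N=0}fG,\qquad\dot R=\int_{y_N=0}f\bigl((\kappa^2-1)G^2-|\nabla'G|^2\bigr).
$$

We need these integrals for $f=|y'|^2/2$. The first equals $-\frac12\Delta_p\hat G(0)$. For the second, use $\nabla_p\hat G=-\frac pm\bigl(d+\frac1{\kappa+m}\bigr)\hat G$. Plancherel's theorem and Laplace's method give
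$$
\int|y'|^2G^2\sim\frac{(N-1)d}2\int G^2,\qquad\int|y'|^2|\nabla'G|^2=O\Bigl(\int G^2\Bigr),\qquad(\kappa^2-1)\int G^2\sim2R_0 .
$$
Consequently, for $f=|y'|^2/2$,
$$
\dot h(P)\sim\frac{(N-1)d}2\,\frac{e^{-d}}{1+\kappa},\qquad\dot R\sim\frac{(N-1)d}2\,R_0(d). \tag{3.6}
$$

Put $q=N+1+1/\theta$ and $T_\varepsilon=[\,q^{-1}|\log\varepsilon|,\ q|\log\varepsilon|\,]$.

**Lemma 3.3.** *Let $D=\Omega_\varepsilon$ and $b\in T_\varepsilon$. In Case I assume $\kappa>1$, write $P=\sigma/\varepsilon-d\nu(\sigma)$ with $d_0\le d\le1.1\,b$, and put $Y=e^{-2d}+ae^{-d}$. In Case II put $Y=1$. Then*
$$
E=E_0+\varepsilon H(\sigma)E_1+\tilde O(\varepsilon^2Y),\qquad E_1=\tilde O(Y), \tag{3.7}
$$
*where $E_0$ and $E_1$ do not depend on $\sigma$. Both bounds also hold for all derivatives in $(\sigma,d,b)$.*

*In Case II, $E_1=-\Gamma+o(1)$. In Case I, with $\Lambda=\gamma ae^{-d}/(1+\kappa)$,*
$$
E_0=I_\infty+\tfrac12\gamma^2R_0-\Lambda+O(e^{-5d/2})\quad\text{with all derivatives}, \tag{3.8}
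$$
$$
E_1=\tfrac12(N-1)d\,\Bigl(\tfrac12\gamma^2R_0-\Lambda+o(R_0+\Lambda)\Bigr)\quad\text{if }d\ge b/2. \tag{3.9}
$$

*Proof.* Write $\mathcal E(f)$ for the reduced energy in $D_f$.

*Step 1: localization.* The domains $\Omega_\varepsilon$ and $D_{f_\sigma}$ coincide in $\{|y|<5\ell\}$. Apply Lemma 2.1 to the difference of their boundary layers, multiplied by $\zeta(|y|/(2\ell))$. It shows that this difference is $O(e^{-c\ell})$ for $|y|\le\ell$.

Now multiply the function $s$ of $D_{f_\sigma}$ by $\zeta(2|y|/\ell)$, and use the result as $\tilde s$ in (3.2) for $\Omega_\varepsilon$. Since $s$ decays exponentially and $d\ll\ell$, we obtain $E-\mathcal E(f_\sigma)=O(e^{-c\ell})$. Derivatives of order $j$ of both terms in $(\sigma,d,b)$ are $O(\varepsilon^{-j})$. By (2.6), every derivative of the difference is smaller than any power of $\varepsilon$.

*Step 2: expansion in $f$.* In Case I, (3.4) gives $\mathcal E-I_\infty=\tilde O(Y)$ for $f$ in a fixed ball, because $d=O(|\log\varepsilon|)$ and $\beta<1$ is arbitrary. By Lemma 3.1(ii) and (2.6), all derivatives of $\mathcal E$ in $(f,d,b)$ are $\tilde O(Y)$. In Case II this is immediate from Lemma 3.1(ii).

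In $C^3$, and with all $\sigma$-derivatives,
$$
f_\sigma=\tfrac\varepsilon2\,\zeta\bigl(|y'|/(5\ell)\bigr)\,y'\cdot\nabla^2g_\sigma(0)y'+O(\varepsilon^2\ell^3).
$$
The linear functional $\mathcal E'(0)$ is invariant under $O(N-1)$, so it depends only on the rotational average of its argument. Taylor's formula now gives (3.7), with
$$
E_0=\mathcal E(0),\qquad E_1=\mathcal E'(0)\Bigl[\tfrac12\zeta\bigl(|y'|/(5\ell)\bigr)|y'|^2\Bigr].
$$

*Step 3: the coefficients.* In Case I we have $a\le Ce^{-0.9d}$, so the remainder in (3.4) is $O(e^{-2.7d})$. Its derivatives in $(f,d,b)$ are uniformly bounded. For the terms $R(P)$ and $h(P)$, this follows by writing the point values as averages against a smooth radial function and then flattening.

By (2.6), all derivatives of the remainder are $O(e^{-5d/2})$. This proves (3.8). It also shows that the remainder contributes $O(\ell^2e^{-5d/2})$ to $E_1$, which is $o(R_0)$ for $d\ge b/2$. Removing the cutoff in the formulas for $\dot h$ and $\dot R$ costs $O(e^{-c\ell})$. Hence (3.6) gives (3.9).

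In Case II, when $f=0$ and $a=0$, the function $s=w$ is an exact critical point. Differentiating the flattened functional gives $\mathcal E'(0)f=-\int(\nabla f\cdot\nabla'w)\,\partial_Nw$. Restoring $a$ changes $E_1$ by $O(a\ell^2)$. Thus $E_1=-\Gamma+o(1)$. ∎

### 3.3. Location of the spike

**Proposition 3.4.** *In the setting of Lemma 3.3, let $\sigma_0$ be a nondegenerate critical point of $H$. For each $b\in T_\varepsilon$, the function $E$ has exactly one critical point $P(b)$ with $\sigma$ in a fixed small neighbourhood of $\sigma_0$. It is nondegenerate, has index $k$, and satisfies $\partial_b^jP=\tilde O(1)$ for $j\ge1$. If all critical points of $H$ are nondegenerate, every critical point of $E$ in the range of Lemma 3.3 arises in this way.*

*Proof.* In Case I we first eliminate $d$. By (3.5), (3.7) and (3.8),
$$
\partial_dE=-\gamma^2R_0+\Lambda+o(R_0+\Lambda),\qquad\partial_d^2E=2\gamma^2R_0-\Lambda+o(R_0+\Lambda),
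$$
where the relative errors are small once $d_0$ is large and $\varepsilon$ is small. Thus $\partial_dE$ is negative at $d_0$ and positive at $1.1\,b$. At each of its zeros,
$$
\gamma^2R_0=\Lambda(1+o(1)),\qquad\partial_d^2E=\Lambda(1+o(1))>0. \tag{3.10}
$$
The zero $d=d(\sigma,b)$ is therefore unique, and $d=b-\frac{N-1}2\log b+O(1)$. At this zero $Y=\tilde O(\Lambda)$, so implicit differentiation shows that all derivatives of $d(\sigma,b)$ are $\tilde O(1)$. Moreover, (3.9) gives
$$
E_1=-\tfrac14(N-1)d\,\Lambda\,(1+o(1)).
$$

In both cases $E_1$ has the sign of $-\Gamma$, and $Y/E_1=\tilde O(1)$. After division by $\varepsilon E_1$, the equation $\nabla_\sigma E=0$ becomes
$$
\nabla H(\sigma)+\tilde O(\varepsilon)=0,
$$
with the same bound for all $(\sigma,b)$-derivatives of the error. It has no solution away from the critical points of $H$. Near $\sigma_0$ it has exactly one solution $\sigma(b)$, and $\sigma(b)-\sigma_0$ and all its derivatives are $\tilde O(\varepsilon)$. This gives the bound on $\partial_b^jP$.

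Finally, $\nabla_\sigma^2E=\varepsilon E_1(\nabla^2H(\sigma_0)+o(1))$. In Case I the mixed derivatives are $\tilde O(\varepsilon Y)$. Eliminating the positive entry $\partial_d^2E$ therefore changes this block by only $\tilde O(\varepsilon^2Y)$. So the Hessian is nondegenerate with index $k$. ∎

### 3.4. The inhibitor and the existence threshold

For any $P$ allowed in Lemma 3.1, (3.3) gives $\int s^2=C_w+O(\delta)$ and $|\int Us|\le C\delta(1+\|U\|_{L^2})$. Define $b_*$ by
$$
e^{-b_*}=(1+\kappa)\sqrt{2C_w/|\partial\Omega|}\;\varepsilon^{(N-1)/2}.
$$
Then (2.2) and (2.4) give
$$
\frac{M}{C_w\bigl(1+e^{-2(b-b_*)}\bigr)}=1+O(\delta+\varepsilon+a),\qquad
\frac{A}{A_*\operatorname{sech}(b-b_*)}=1+O(\delta+\varepsilon+a). \tag{3.11}
$$

*Proof of Principal Result 1(a).* The functions $v=U+s(P(b),e^{-b})$ solve (2.1), and they are positive by (2.5). Along this curve $\delta+\varepsilon+a=O(\varepsilon^c)$. By (2.3), Lemma 3.1(ii) and Proposition 3.4,
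$$
\|\partial_b^jv\|_{L^2}=\tilde O(M^{1/2})\qquad(j\ge0). \tag{3.12}
$$
Hence all $b$-derivatives of the ratios in (3.11) are $\tilde O(1)$. By (2.6), after decreasing $c$,
$$
\log A=\log A_*-\log\cosh(b-b_*)+O(\varepsilon^c)\quad\text{in }C^2(T_\varepsilon).
$$
So $A$ has exactly one critical point, a nondegenerate maximum at $b_*+O(\varepsilon^c)$. Let $\mathrm{BLS}_-$ be the branch with larger $b$, and $\mathrm{BLS}_+$ the other. At their far ends $A\asymp\varepsilon^{q-N}$ and $A\asymp\varepsilon^{-1-1/q}$ respectively, so the stated ranges are covered.

Formula (1.2) follows from (2.2) and (3.11), because $(1+e^{-2x})^{-1}=\frac12(1+\tanh x)$. Formula (1.3) follows from (2.4), (3.3) and Lemma 3.1(ii). Formula (1.4) follows from (3.5), (3.10) and $W\sim\gamma K$. ∎

## 4. Linear Stability of Boundary-Layer Solutions with a Spike

### 4.1. The characteristic function

Let $v=U+s$ solve (2.1), with $\varepsilon,a,\delta\to0$. Let $L=\Delta-1+2v$ with the boundary condition $B\phi=0$. Its quadratic form is $-I''(s)$. Perturbing $(u,\xi)$ by $e^{\lambda t}\xi(\phi,\psi)$ gives
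$$
L\phi-\psi v^2=\lambda\phi,\qquad(1+\tau\lambda)\psi=\frac2M\langle v,\phi\rangle. \tag{4.1}
$$
Define
$$
F(\lambda)=1+\tau\lambda-\frac2M\bigl\langle v,(L-\lambda)^{-1}v^2\bigr\rangle .
$$

Problem (4.1) is a finite-rank perturbation of $L$ if $\tau=0$, and of $L\oplus(-1/\tau)$ if $\tau>0$. The perturbation determinant is $F/(1+\tau\lambda)$. By the Weinstein–Aronszajn formula [9, §IV.6], a point $\lambda$ with $\operatorname{Re}\lambda\ge0$ has algebraic multiplicity
$$
\dim\ker(L-\lambda)+\operatorname{ord}_\lambda F \tag{4.2}
$$
as an eigenvalue of (4.1), where poles have negative order.

Since $v-w_P\to0$ uniformly, the eigenvalues of $L$ above $-1$ converge to those of $L_0$. Let $\lambda_0$ be the positive eigenvalue of $L_0$. For a small fixed $c_0>0$, the spectrum of $L$ in $[-2c_0,\infty)$ consists of a simple eigenvalue $\mu_0\to\lambda_0$ and eigenvalues $\mu_1\ge\dots\ge\mu_n$ tending to zero. Let $\phi_j$ be corresponding orthonormal eigenfunctions, and set
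$$
r_j=\frac2M\langle v,\phi_j\rangle\langle v^2,\phi_j\rangle,\qquad\chi=\frac{C_w}M,\qquad
F_0(\lambda)=1+\tau\lambda-\frac{2\chi}{C_w}\bigl\langle w,(L_0-\lambda)^{-1}w^2\bigr\rangle .
$$
Because $L_0w=w^2$, the function $F_0$ is regular at the origin, with $F_0(0)=1-2\chi$.

**Lemma 4.1.** *For $1\le j\le n$,*
$$
|\mu_j|\le C\delta,\qquad|\langle v,\phi_j\rangle|+|\langle v^2,\phi_j\rangle|\le C\delta M^{1/2}. \tag{4.3}
$$
*Moreover, uniformly on $S=\{\operatorname{Re}\lambda\ge-c_0,\ |\lambda-\lambda_0|\ge\lambda_0/2\}$,*
$$
F(\lambda)=F_0(\lambda)-\sum_{j=1}^n\frac{r_j}{\mu_j-\lambda}+o(1). \tag{4.4}
$$

*Proof.* By (3.3), $\|I''(s)Z_i\|_*\le C\delta$. Together with the spectral gap, this shows that $|\mu_j|\le C\delta$ and that each $\phi_j$ lies within $O(\delta)$ of $\operatorname{span}\{Z_i\}$ in $L^2$. Also by (3.3), $\langle v,Z_i\rangle$ and $\langle v^2,Z_i\rangle$ are $O(\delta)$. Since $\|v\|_{L^2}+\|v^2\|_{L^2}\le CM^{1/2}$, we obtain (4.3).

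By the spectral theorem, the remainder in (4.4) is holomorphic and bounded by $C/(1+|\lambda|)$ on a neighbourhood of $S$. By Vitali's theorem, it suffices to show that it tends to zero for each large real $\lambda$.

For such $\lambda$ the sum is $O(\delta^2)$. We may replace $v^2$ by $w_P^2$ in $F$, since $\|v^2-w_P^2\|_{L^2}=o(M^{1/2})$. Let $\Phi=(L_0-\lambda)^{-1}w^2$, and transplant it to a function $\Phi_P$ on $\Omega_\varepsilon$ in the same way as $w$. Coercivity of $\lambda-L$ gives $(L-\lambda)^{-1}w_P^2=\Phi_P+o(1)$ in $L^2$. Finally, $\langle v,\Phi_P\rangle\to\langle w,\Phi\rangle$, because $\Phi$ decays exponentially. ∎

By (3.11), the condition $A\le(1-\theta)A_*$, or its version with $A^\varepsilon_{\rm crit}$, keeps $\chi$ a fixed distance from $\frac12$.

### 4.2. Eigenvalues on the two branches

*Proof of Principal Result 1(b).* By Lemma 3.1(iii) and Proposition 3.4, $L$ is invertible and has exactly $k+1$ positive eigenvalues. We must show that the poles of $F$ near the origin do not alter its winding number along the imaginary axis.

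Differentiating (2.1) along the curve gives $(\Delta-1+2v)\partial_bv=0$ and $B\partial_bv=-a$. Hence
$$
L(v+\partial_bv)=v^2,\qquad B(v+\partial_bv)=0 .
$$
It follows that $\langle v^2,\phi_j\rangle=\mu_j\langle v+\partial_bv,\phi_j\rangle$. By (3.12), (4.3) and $\delta=O(\varepsilon^c)$,
$$
r_j=\tilde O(\delta|\mu_j|)=o(|\mu_j|). \tag{4.5}
$$

On the imaginary axis $|\mu_j-\lambda|\ge|\mu_j|$. Thus (4.4) gives $F-F_0\to0$ uniformly on that axis, and also for large $|\lambda|$ in the right half-plane. By Lemma B.1 and compactness of the allowed range of $(\chi,\tau)$, the function $|F_0|$ is bounded below on these sets. So they contain no eigenvalue of (4.1), and $F$ and $F_0$ have the same winding number around a large right half-disc.

Lemma B.1 gives this winding number as $0$, $-1$ and $1$ in the three stated cases. By (4.2), the number of unstable eigenvalues is $k+1$ plus the winding number. ∎

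**Remark 4.2.** If $\Omega$ is a ball, then $E$ is independent of $\sigma$, and we may keep $\sigma$ fixed along the curve. The operator $L$ has one positive eigenvalue, and its kernel consists of the $N-1$ independent infinitesimal rotations of $v$. These are orthogonal to $v$ and $v^2$, so the proof applies on their orthogonal complement. Principal Result 1 then holds with $k=0$, apart from these $N-1$ zero eigenvalues. This covers the disk simulated in [7].

### 4.3. Instability of spikes far from the boundary

**Lemma 4.3.** *Fix $\tau$. Suppose that $\chi$ stays away from $\frac12$, that $\mu_1>0$, and that $r_j=o(\mu_1+|\mu_j|)$ for $1\le j\le n$. Then (4.1) has an eigenvalue with $|\lambda-\mu_1|\le\mu_1/2$.*

*Proof.* Choose a circle centred at $\mu_1$, with radius in $[\mu_1/4,\mu_1/2]$, whose distance from every $\mu_j$ is at least $\mu_1/(8n+8)$. On this circle $\mu_1+|\mu_j|\le C|\mu_j-\lambda|$, so (4.4) gives $F=1-2\chi+o(1)$. The winding number of $F$ is therefore zero. The circle encloses $\mu_1$, so by (4.2) it encloses an eigenvalue of (4.1). ∎

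*Proof of Principal Result 2.* We first show that the equilibria are covered by Lemma 3.1. Put $Q=x_\varepsilon/\varepsilon$. By (1.5), $v\to0$ on the boundary, so (2.5) gives $a\to0$.

The function $\tilde s=v-U$ is a critical point of $I$, and $\tilde s-w_Q\to0$ uniformly. Lemma 2.1 gives $|\tilde s|\le Ce^{-3|y-Q|/4}$. Hence $\tilde s-w_Q\to0$ in $L^2$, and then in $H^1$ by the equation. The implicit function theorem provides $P=Q+o(1)$ with $\tilde s-w_P\in X$. By uniqueness in Lemma 3.1, $\tilde s=s(P,a)$, and so $\nabla_PE=0$.

(a) Let $\mathcal U(P)=\int Uw_P^2$. By (2.5) and the hypothesis $d\ge(1+\theta)b-o(1)$,
$$
\mathcal U(P)\ge c\,d^{-(N-1)/2}\exp\Bigl(-d-\frac d{1+\theta}\Bigr).
$$
Choose $\beta$ with $2\beta>1+(1+\theta)^{-1}$. Then $\delta^2=e^{-2\beta d}=o(\mathcal U)$.

By (3.3), in a unit neighbourhood of $P$,
$$
E=I(w_P)+O(e^{-2\beta d})=I_\infty-\mathcal U+O(e^{-2\beta d}). \tag{4.6}
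$$
This holds for every $\beta<1$, so by (2.6) it also holds in $C^2$. Green's identity and $\Delta U=U-U^2$ give
$$
\Delta_P\,\mathcal U=\int(U-U^2)w_P^2+O(\delta^2)=(1+o(1))\,\mathcal U .
$$
Thus $\Delta_PE=-(1+o(1))\,\mathcal U$, and there is a unit vector $e$ with $\partial_e^2E\le-\mathcal U/(2N)$.

By the proof of Lemma 3.1, $\partial_es$ is bounded in $H^1$, is $I''(s)$-orthogonal to $X$, and satisfies $I''(s)[\partial_es,\partial_es]=\partial_e^2E$. The space $X$ contains a unit vector on which $I''(s)\le-c$. On the plane spanned by these two functions,
$$
I''(s)[\phi,\phi]\le-c\,\mathcal U\,\|\phi\|_{L^2}^2 .
$$
The min-max principle gives $\mu_1\ge c\,\mathcal U$. By (4.3), $r_j=O(\delta^2)=o(\mu_1)$, so Lemma 4.3 provides an unstable eigenvalue. The last assertion of (a) follows from $\xi\le C\varepsilon^{-N}$.

(b) Suppose first that $\chi<\frac12$. By (4.4), $F(\lambda_1)>0$ at a small fixed $\lambda_1>0$. The function $(\lambda-\mu_0)F(\lambda)$ is continuous on $[\lambda_1,\infty)$, negative at $\lambda_1$, and positive for large $\lambda$. By (4.2), any of its zeros is an unstable eigenvalue.

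We may therefore assume $\chi>\frac12$. Then (3.11) and $A\ge\varepsilon^{1/\theta}$ give $c\,\varepsilon^{N+1/\theta}\le a\le C\varepsilon^{(N-1)/2}$, so $b\in T_\varepsilon$. By part (a), applied with a smaller $\theta$ if necessary, we have $d\le1.1\,b$. Proposition 3.4 now identifies the equilibrium as a $\mathrm{BLS}_-$ solution. If $k\ge1$, then $\mu_1>0$, and (4.5) and Lemma 4.3 give an unstable eigenvalue. Hence $k=0$. ∎

**Remark 4.4.** Solutions with the spike located as in [7] do exist. Let $b\in T_\varepsilon$. On the set $\{\rho(P)\ge2b\}$, estimates (2.3), (2.5) and (4.6) give
$$
I_\infty-E=\exp\bigl(-b-(1+o(1))\rho(P)\bigr).
$$
Thus $E$ attains its maximum over this set at an interior point, where $\varepsilon\rho(P)\to\max_\Omega\operatorname{dist}(\cdot,\partial\Omega)$. The resulting equilibrium satisfies (3.11). By Principal Result 2(a), it is unstable whenever $A\le(1-\theta)A_*$.

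## 5. Conclusion

We have constructed BLS solutions of (1.1) rigorously, proved that their two branches meet in a fold at the threshold predicted in [7], and counted their unstable eigenvalues. For $\kappa>1$, even a weak boundary layer determines the position of the spike. A spike in the bulk of the domain is unstable, and the stable spike lies at the distance (1.4) from the boundary, near a maximum of the mean curvature.

Several questions remain open. For $\kappa\le1$ not small, Principal Result 1 is conditional on the existence of a regular core. The kernel condition in that hypothesis plays the role of the invertibility assumed in Appendix B of [7]. We have not determined stability in a vanishing neighbourhood of the fold, where the amplitude and translation modes can interact. Nor have we followed $\mathrm{BLS}_+$ down to $A=O(\varepsilon^{-1})$, or constructed periodic orbits near $\tau_H$. Finally, (1.4) suggests that the stable spike returns to the interior position of [11] only for exponentially small $A$. It would be interesting to describe this transition.

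## Appendix A. The Half-Space Core Problem

**Lemma A.1.** *For all small $\kappa\ge0$ there is a regular core $w=W_\kappa$ with $\Gamma>0$. If $N\le3$, it also satisfies $\langle w,L_0^{-1}w\rangle>0$.*

*Proof.* At $\kappa=0$, take the restriction of $W$ to the half-space. By even reflection, $L_0$ has one positive eigenvalue and kernel $\operatorname{span}\{\partial_jW:j<N\}$. It is therefore invertible on $O(N-1)$-invariant functions. The implicit function theorem gives solutions $W_\kappa\to W$ in $H^1$. They are positive by the maximum principle, and they decay uniformly by elliptic regularity and Lemma 2.1.

By continuity, $L_0$ keeps one eigenvalue near $\lambda_0$ and spectrum of total multiplicity $N-1$ near zero, while the rest stays negative. The zero modes $\partial_jW_\kappa$, $j<N$, account for all the spectrum near zero.

The quantities $\Gamma$ and $\langle w,L_0^{-1}w\rangle$ are continuous in $\kappa$. At $\kappa=0$,
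$$
\Gamma=\int_{\mathbb R^N_+}|y'|^2y_N\Bigl(\frac{W'}{|y|}\Bigr)^2>0 .
$$
Also $L_0(W+\frac12y\cdot\nabla W)=W$, which gives
$$
\langle w,L_0^{-1}w\rangle=(1-N/4)\,C_w. \tag{A.1}
$$
This is positive for $N\le3$. ∎

Identity (A.1) also holds in Case I, by the same computation.

## Appendix B. The Non-Local Eigenvalue Problem

For the full-space core, the next lemma is essentially contained in [13, 14]. We include a short proof that covers both cores.

Let $\mathsf m$ be the spectral probability measure of $L_0$ associated with $w/\|w\|_{L^2}$. Since $w\perp\ker L_0$, it is supported in $\{\lambda_0\}\cup(-\infty,-2c_0]$. For $\chi>\frac12$, define $\omega_\chi>0$ and $\tau_H(\chi)$ by
$$
2\chi\int\frac{\mu^2\,d\mathsf m}{\mu^2+\omega_\chi^2}=1,\qquad\tau_H(\chi)=2\chi\,g(\omega_\chi),\qquad g(\omega)=\int\frac{\mu\,d\mathsf m}{\mu^2+\omega^2}.
$$

**Lemma B.1.** *In each of the following cases, $F_0$ has no zero on the imaginary axis, and its winding number around a large right half-disc is*
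$$
\begin{cases}
0&\text{if }0\le\chi<\frac12,\\
-1&\text{if }\chi>\frac12\text{ and }\tau<\tau_H(\chi),\\
1&\text{if }\chi>\frac12\text{ and }\tau>\tau_H(\chi).
\end{cases}
$$
*Moreover, $\tau_H(\chi)\to g(0)=\langle w,L_0^{-1}w\rangle/C_w$ as $\chi\downarrow\frac12$. If $g(0)\ge0$, then $\tau_H(\chi)>0$ for all $\chi>\frac12$.*

*Proof.* Since $w^2=L_0w$, we have $F_0(\lambda)=1+\tau\lambda-2\chi\int\frac{\mu}{\mu-\lambda}\,d\mathsf m$. Thus $\operatorname{Re}F_0\ge\frac12$ for large $|\lambda|$ in the right half-plane, and
$$
\operatorname{Re}F_0(i\omega)=1-2\chi\int\frac{\mu^2\,d\mathsf m}{\mu^2+\omega^2},\qquad
\operatorname{Im}F_0(i\omega)=\omega\bigl(\tau-2\chi g(\omega)\bigr).
$$
The real part increases with $|\omega|$ from $1-2\chi$ to $1$. If $\chi<\frac12$, the image of the contour stays in the right half-plane, and the winding number is zero.

If $\chi>\frac12$, the image lies in the left half-plane exactly for $|\omega|<\omega_\chi$. As $\omega$ decreases, it enters that half-plane at $i\omega_\chi(\tau-\tau_H)$ and leaves at the conjugate point. It avoids the origin when $\tau\ne\tau_H$, and its winding number is $\operatorname{sign}(\tau-\tau_H)$.

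The limit of $\tau_H$ follows because $\omega_\chi\to0$ as $\chi\downarrow\frac12$. For positivity, let $\omega>0$ and put $\vartheta=\omega^2/(\lambda_0^2+\omega^2)$. Convexity of $x\mapsto1/x$ gives
$$
\frac{\lambda_0^2+\omega^2}{\mu^2+\omega^2}=\Bigl((1-\vartheta)\frac{\mu^2}{\lambda_0^2}+\vartheta\Bigr)^{-1}\le(1-\vartheta)\frac{\lambda_0^2}{\mu^2}+\vartheta,
$$
with equality at $\mu=\lambda_0$. Every other point of the support of $\mathsf m$ is negative. Multiplying by $\mu$ and integrating therefore yields
$$
(\lambda_0^2+\omega^2)\,g(\omega)\ge(1-\vartheta)\lambda_0^2\,g(0)+\frac{\vartheta}{C_w}\int w^3 .
$$
The right-hand side is positive when $g(0)\ge0$. ∎
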